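\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Curvature spheres and the first eigenvalue]{Curvature spheres and the first eigenvalue of minimal isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang and Yan confirmed Yau's conjecture $\lambda_1(M^n)=n$ for closed minimal isoparametric hypersurfaces of $S^{n+1}(1)$. We derive their theorem directly from Bochner's formula and the first eigenvalue of a round sphere. The proof has no case distinctions, and it needs neither the classification, nor M\"unzner's structure theory, nor spinors. We also give a short proof of their theorem on focal submanifolds, under a weaker hypothesis.
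\end{abstract}

\maketitle

\section{\textbf{Introduction}}

On a closed Riemannian manifold $M$, the Laplace--Beltrami operator $\Delta=-\operatorname{div}\nabla$ has eigenvalues
$$0=\lambda_0(M)<\lambda_1(M)\leq\lambda_2(M)\leq\cdots.$$
Here and below, \emph{closed} means compact, connected and without boundary, and submanifolds are embedded. If $M$ is a minimal submanifold of a unit sphere, its position vector satisfies $\Delta x=(\dim M)\,x$ (\cite{Tak}), so that $\lambda_1(M)\leq\dim M$. In codimension one, equality is expected.

\medskip
\noindent\textbf{Yau's conjecture (\cite{Yau}).} \emph{If $M^n\subset S^{n+1}(1)$ is a closed minimal hypersurface, then $\lambda_1(M^n)=n$.}
\medskip

Choi and Wang (\cite{CW}) obtained the general bound $\lambda_1\geq n/2$. The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}[Tang--Yan \cite{TY}]\label{main}
Every closed minimal isoparametric hypersurface $M^n\subset S^{n+1}(1)$ satisfies
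$$\lambda_1(M^n)=n.$$
\end{thm}

\emph{Isoparametric} means that the eigenvalues of the shape operator $A$ are constant. We write $\kappa_1>\dots>\kappa_g$ for the distinct eigenvalues and $m_1,\dots,m_g$ for their multiplicities.

The original proof of Theorem \ref{main} has several parts. For $g=4$ and $m_1,m_2\geq2$, Tang and Yan compare the spectrum of $M$ with that of the ambient sphere, developing a method of Muto (\cite{Mut}), and then estimate the resulting Beta integrals. In the other cases, classification theorems of Cartan, Takagi, Dorfmeister--Neher and Miyaoka show that $M$ is homogeneous, and the computations of Muto--Ohnita--Urakawa (\cite{MOU}) and Kotani (\cite{Kot}) apply. For $g=6$ and multiplicity two, the classification was later avoided in \cite{TXY}.

Two further proofs appeared recently. Chen (\cite{Che}) treats all closed minimal hypersurfaces of constant scalar curvature, using single-layer potentials, heat kernel estimates and a pinching theorem. Ge and Yang (\cite{GY}) give a proof of Theorem \ref{main} that is free of the classification. They show that the Dirac operator of $M$ has no spectrum in $(-n/2,n/2)$, and they transfer this gap to $\Delta$ through a Clifford trace identity, a first-order operator on differential forms and the Fredholm alternative. (A proof of the general conjecture is proposed in the preprint \cite{Zen}; the later paper \cite{GY} still treats the conjecture as open.)

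We obtain Theorem \ref{main} by inserting the following inequality into Bochner's formula.

\begin{thm}\label{hessian}
Let $M^n\subset S^{n+1}(1)$ be a closed isoparametric hypersurface, minimal or not. Every $f\in C^\infty(M)$ satisfies
\begin{equation}\label{key}
\int_M|\nabla^2f|^2\ \geq\ \int_M\big(|\nabla f|^2+|A\nabla f|^2\big).
\end{equation}
\end{thm}

The reason is that the $\kappa_\alpha$-eigenspaces of $A$ are tangent to totally geodesic round spheres of radius $(1+\kappa_\alpha^2)^{-1/2}$, the \emph{curvature spheres}. On each of them, the corresponding diagonal block of $\nabla^2f$ controls the corresponding component of $\nabla f$, with the constant $1+\kappa_\alpha^2$.

\begin{rem}
The closest earlier work is \cite{GY}. The scheme of estimating on each curvature sphere, integrating by means of the focal maps, and cancelling the result against the Gauss equation appears there for spinors. What we add is the scalar inequality (\ref{key}), which lets the scheme act on the eigenfunction itself. This removes the spin structure, the separate holonomy argument for multiplicity one, and the whole passage from the Dirac operator to the Laplacian. What remains is Lichnerowicz's classical argument (\cite{Lic}), with the Cauchy--Schwarz inequality applied to one block of the Hessian at a time.
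\end{rem}

\begin{rem}
The case of equality shows that all first eigenfunctions are restrictions of linear functions (Proposition \ref{space}). This was proved by other means in \cite{TY} for $g=4$, $m_1,m_2\geq2$, and in \cite{Che} in general.
\end{rem}

The second result of \cite{TY} concerns the case $g=4$. Then $n=2(m_1+m_2)$, and the hypersurfaces parallel to $M$ collapse onto two minimal submanifolds $M_1$ and $M_2$, the \emph{focal submanifolds}, of dimensions $m_1+2m_2$ and $2m_1+m_2$. Tang and Yan proved that $\lambda_1(M_1)=\dim M_1$, with multiplicity $n+2$, when $\dim M_1\geq\frac23n+1$. We keep their comparison with the ambient sphere and their averaging over opposite normals, but use one explicit function in place of a family of cut-offs. No limit of Dirichlet eigenvalues is then needed, and the bound becomes sharp.

\begin{thm}\label{focal}
If $g=4$, then
$$\lambda_1(M_1)\geq\min\{\dim M_1,\ 4m_2\}.$$
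In particular, $\lambda_1(M_1)=\dim M_1$ when $\dim M_1\geq\frac23n$. This eigenvalue has multiplicity $n+2$ when $\dim M_1>\frac23n$. The same holds with the indices $1$ and $2$ exchanged.
\end{thm}

Sharpness is seen in the families of OT-FKM-type (\cite{FKM}). Let $P_0,\dots,P_m$ be symmetric matrices on $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}I$, where $1\leq m\leq l-2$. They determine an isoparametric family with $g=4$, $(m_1,m_2)=(m,l-m-1)$ and
$$M_2=\Big\{x\in S^{2l-1}(1):\ \sum_{i=0}^m\langle P_ix,x\rangle^2=1\Big\}.$$
The case $m=1$ of the next statement is Proposition 1.1 of \cite{TY}.

\begin{prop}\label{fkm}
For every family of OT-FKM-type, $\lambda_1(M_2)=\min\{l+m-1,\ 4m\}$.
\end{prop}

\section{\textbf{The first eigenvalue of the hypersurface}}

Let $M^n\subset S^{n+1}(1)\subset\R^{n+2}$ be a closed isoparametric hypersurface, with position vector $x$ and unit normal field $\xi$. If $D$ denotes differentiation in $\R^{n+2}$, then for tangent fields $X,Y$,
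\begin{equation}\label{gauss}
D_XY=\nabla_XY+\langle AX,Y\rangle\xi-\langle X,Y\rangle x,\qquad D_X\xi=-AX.
\end{equation}
The tangent bundle is the orthogonal sum of the principal distributions $E_\alpha=\ker(\kappa_\alpha-A)$. We need two known facts about them. The first is classical (\emph{cf.} \cite{CR}), and the second is the integration step of \cite{GY}. We include the proofs.

\begin{lem}\label{leaves}
\emph{(i)} $E_\alpha$ is integrable. Each leaf is totally geodesic in $M$ and is a round $m_\alpha$-sphere of radius $(1+\kappa_\alpha^2)^{-1/2}$.

\emph{(ii)} If $h\in C^\infty(M)$ has nonnegative integral over every leaf of $E_\alpha$, then $\int_Mh\geq0$.
\end{lem}

\begin{proof}
Write $\kappa,m,E$ for $\kappa_\alpha,m_\alpha,E_\alpha$. Let $X,Y$ be sections of $E$ and $Z$ any tangent field. Differentiating $AY=\kappa Y$ gives $(\nabla_ZA)Y=(\kappa-A)\nabla_ZY$. By the Codazzi equation $\nabla A$ is totally symmetric, so
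$$\langle(\kappa-A)\nabla_XY,Z\rangle=\langle(\kappa-A)\nabla_ZY,X\rangle=0.$$
Thus $\nabla_XY\in E$, which says that $E$ is integrable with totally geodesic leaves.

The map $F=\kappa x+\xi:M\to\R^{n+2}$ has differential $\kappa-A$, with kernel $E$. Hence the leaves are the components of the fibres of $F$, and they are compact. Put $\zeta=\kappa\xi-x$. By (\ref{gauss}),
$$D_XY=\nabla_XY+\langle X,Y\rangle\zeta,\qquad D_X\zeta=-(1+\kappa^2)X.$$
So the $(m+1)$-dimensional space $V=E\oplus\R\zeta$ and the point $c=x+\zeta/(1+\kappa^2)$ are constant along a leaf $L$. As $|\zeta|^2=1+\kappa^2$, the leaf lies in the $m$-sphere of $c+V$ with centre $c$ and radius $(1+\kappa^2)^{-1/2}$. Being open and closed in that sphere, $L$ equals it. This proves (i).

The product $J=\prod_{\beta\neq\alpha}|\kappa-\kappa_\beta|^{m_\beta}$ of the nonzero singular values of $dF$ is a positive constant. Therefore (ii) follows from the coarea formula
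\begin{equation}\label{coarea}
J\int_Mh=\int_{F(M)}\Big(\int_{F^{-1}(y)}h\Big)\,d\mathcal H^{n-m}(y),
\end{equation}
where $\mathcal H^{n-m}$ is Hausdorff measure. (Having constant rank, $F$ is locally a submersion onto a submanifold, so a partition of unity reduces (\ref{coarea}) to the usual formula for submersions.)
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{hessian}}]
Let $\nabla^\alpha f$ be the $E_\alpha$-component of $\nabla f$, and set $\Delta_\alpha f=-\operatorname{tr}\big(\nabla^2f|_{E_\alpha\times E_\alpha}\big)$. Since a leaf $L$ of $E_\alpha$ is totally geodesic, these restrict on $L$ to the gradient and the Laplacian of $f|_L$. The round sphere $L$ has first eigenvalue $m_\alpha(1+\kappa_\alpha^2)$, also when $m_\alpha=1$. Expanding $f|_L$ in eigenfunctions, we get
\begin{equation}\label{sphere}
\int_L(\Delta_\alpha f)^2\ \geq\ m_\alpha(1+\kappa_\alpha^2)\int_L|\nabla^\alpha f|^2.
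\end{equation}
By Lemma \ref{leaves}(ii), the same inequality holds with the integrals taken over $M$. Next, discarding the off-diagonal blocks of $\nabla^2f$ and applying the Cauchy--Schwarz inequality to each diagonal block gives
\begin{equation}\label{blocks}
|\nabla^2f|^2\ \geq\ \sum_\alpha\frac{(\Delta_\alpha f)^2}{m_\alpha}.
\end{equation}
Hence
\[
\int_M|\nabla^2f|^2\ \geq\ \sum_\alpha(1+\kappa_\alpha^2)\int_M|\nabla^\alpha f|^2=\int_M\big(|\nabla f|^2+|A\nabla f|^2\big).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $\operatorname{tr}A=0$, the Gauss equation gives $\Ric(X,X)=(n-1)|X|^2-|AX|^2$. Let $f$ be a nonconstant function with $\Delta f=\lambda f$. By Bochner's formula and (\ref{key}),
\begin{equation}\label{bochner}
\lambda\int_M|\nabla f|^2=\int_M\Big(|\nabla^2f|^2+(n-1)|\nabla f|^2-|A\nabla f|^2\Big)\ \geq\ n\int_M|\nabla f|^2.
\end{equation}
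Thus $\lambda\geq n$. The value $n$ is attained, because tracing (\ref{gauss}) gives $\Delta x=nx$.
\end{proof}

This completes the proof of the main theorem. As a supplement, we examine equality in (\ref{bochner}).

\begin{prop}\label{space}
In Theorem \ref{main}, every first eigenfunction has the form $\langle a,x\rangle$ with $a\in\R^{n+2}$. Hence $\lambda_1$ has multiplicity $n+2$, unless $M$ is a great sphere.
\end{prop}

\begin{proof}
The claim is standard for a great sphere, so assume $A\neq0$. Let $\Delta f=nf$, and regard $H=\nabla^2f$ as an endomorphism of $TM$. Equality holds in (\ref{blocks}), so $H$ acts on $E_\alpha$ as multiplication by $h_\alpha=-\Delta_\alpha f/m_\alpha$. We claim that
\begin{equation}\label{dh}
Xh_\alpha=-(1+\kappa_\alpha\kappa_\beta)\,Xf\qquad\text{for all }\alpha,\beta\text{ and }X\in E_\beta.
\end{equation}
Equality holds in (\ref{sphere}) on almost every fibre in (\ref{coarea}). On the leaves in such a fibre, $f$ is a constant plus a first eigenfunction, so $\nabla^\alpha\big(h_\alpha+(1+\kappa_\alpha^2)f\big)=0$. By (\ref{coarea}) and continuity this holds on all of $M$, which is (\ref{dh}) for $\beta=\alpha$.

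For $\beta\neq\alpha$, take a local unit section $Y$ of $E_\alpha$. From $(\nabla_ZH)Y=(Zh_\alpha)Y+(h_\alpha-H)\nabla_ZY$ and $\nabla_YY\in E_\alpha$ we obtain $\langle(\nabla_XH)Y,Y\rangle=Xh_\alpha$ and $\langle(\nabla_YH)Y,X\rangle=0$. The Ricci identity and the Gauss equation then give
$$Xh_\alpha=\langle(\nabla_XH)Y-(\nabla_YH)X,Y\rangle=\langle R(X,Y)\nabla f,Y\rangle=-(1+\kappa_\alpha\kappa_\beta)\,Xf.$$

Now (\ref{dh}) says that $\nabla(h_\alpha+f)=-\kappa_\alpha A\nabla f$. The function $f$ has mean zero, and so does each $h_\alpha$, by (\ref{coarea}). Choose $\gamma$ with $\kappa_\gamma\neq0$ and put $w=(h_\gamma+f)/\kappa_\gamma$. Then $\nabla w=-A\nabla f$, and each $h_\alpha+f-\kappa_\alpha w$ is a constant of mean zero. Thus $H=wA-f\,\mathrm{Id}$. By (\ref{gauss}), the vector $a=\nabla f+fx+w\xi$ satisfies
$$D_Xa=(HX+fX-wAX)+\langle A\nabla f+\nabla w,X\rangle\xi=0.$$
So $a$ is constant, and $f=\langle a,x\rangle$. Since $A\neq0$, no hyperplane through the origin contains $M$, and these functions form a space of dimension $n+2$.
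\end{proof}

\section{\textbf{The first eigenvalue of a focal submanifold}}

In this section $g=4$. We use the following results of M\"unzner (\cite{Mun}; see also \cite[Chapter 3]{CR}).

\smallskip
(a) $M_1$ and $M_2$ are closed submanifolds of codimensions $m_1+1$ and $m_2+1$ in $S^{n+1}(1)$, and $n=2(m_1+m_2)$.

(b) For every unit normal $\eta$ of $M_1$, the shape operator $A_\eta$ has eigenvalues $1,0,-1$ with multiplicities $m_2,m_1,m_2$.

(c) $M_2$ is the set of points at distance $\pi/4$ from $M_1$. The normal exponential map of $M_1$ sends the open disc bundle of radius $\pi/4$ diffeomorphically onto $S^{n+1}(1)\setminus M_2$.
\smallskip

These statements also hold with the indices exchanged, so it suffices to treat $M_1$.

\begin{lem}\label{full}
The coordinate functions on $M_1$ are $n+2$ linearly independent eigenfunctions with eigenvalue $\dim M_1$.
\end{lem}

\begin{proof}
By (b), $M_1$ is minimal, which gives the eigenvalue. A unit vector $a$ orthogonal to all points of $M_1$ would be a constant normal field with $A_a=0$, contrary to (b).
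\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{focal}}]
Let $\Delta\varphi=\lambda\varphi$ on $M_1$, where $\varphi\neq0$ is orthogonal to the constants and to the coordinate functions. We shall show that $\lambda\geq4m_2$. In view of Lemma \ref{full} and the identity $4m_2-\dim M_1=3\dim M_1-2n$, this yields all the assertions.

Write the points of $S^{n+1}(1)\setminus M_2$ as $z=\cos t\,p+\sin t\,\eta$, where $p\in M_1$, $\eta$ is a unit normal at $p$, and $0\leq t<\pi/4$. Moving $p$ with velocity $X$, with $\eta$ parallel in the normal bundle, moves $z$ with velocity $(\cos t-\sin t\,A_\eta)X$. Moving $\eta$ in its unit $m_1$-sphere with velocity $U$ gives the velocity $\sin t\,U$. These two velocities and the unit vector $\partial z/\partial t$ are mutually orthogonal. By (b), the volume element of the sphere is therefore
$$2^{-m_1}W(t)\,dt\,d\eta\,dp,\qquad W(t)=\sin^{m_1}2t\,\cos^{m_2}2t.$$

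Define $u(z)=\cos2t\cdot\varphi(p)$, and set $u=0$ on $M_2$. This function is continuous, it is smooth off $M_2$, and there
$$|\nabla u|^2=4\sin^22t\cdot\varphi^2+\cos^22t\cdot\big|(\cos t-\sin t\,A_\eta)^{-1}\nabla\varphi\big|^2.$$
Since $A_{-\eta}=-A_\eta$ and
$$\frac12\Big(\frac1{(\cos t-\sin t)^2}+\frac1{(\cos t+\sin t)^2}\Big)=\frac1{\cos^22t}\geq\frac1{\cos^2t},$$
the mean of the values of $|\nabla u|^2$ at $(p,\eta,t)$ and $(p,-\eta,t)$ is at most $4\sin^22t\cdot\varphi^2+|\nabla\varphi|^2$. In particular $|\nabla u|$ is bounded, so $u$ is Lipschitz on the sphere.

Averaging over $\eta$ turns $\langle a,z\rangle$ into $\cos t\,\langle a,p\rangle$. Our assumption on $\varphi$ thus makes $u$ orthogonal to the constants and to the linear functions on $S^{n+1}(1)$. The next eigenvalue of that sphere is $2(n+2)=4(m_1+m_2+1)$, whence
\begin{equation}\label{rayleigh}
4(m_1+m_2+1)\ \leq\ \frac{\int|\nabla u|^2}{\int u^2}\ \leq\ \frac{4I_s+\lambda(I_s+I_c)}{I_c},
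\end{equation}
where $I_s=\int_0^{\pi/4}W\sin^22t\,dt$ and $I_c=\int_0^{\pi/4}W\cos^22t\,dt$. Integrating the derivative of $\sin^{m_1+1}2t\,\cos^{m_2+1}2t$ shows that $(m_2+1)I_s=(m_1+1)I_c$. Hence (\ref{rayleigh}) becomes
\begin{align*}
\lambda\,(m_1+m_2+2)&\geq4(m_1+m_2+1)(m_2+1)-4(m_1+1)\\
&=4m_2\,(m_1+m_2+2).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{fkm}}]
Here $\dim M_2=l+m-1$ and $m_1=m$, so Theorem \ref{focal} gives $\lambda_1(M_2)\geq\min\{l+m-1,4m\}$. Both numbers are eigenvalues of $M_2$. The first belongs to the coordinate functions. By a theorem of Solomon (\cite{Sol}), the second belongs to the restrictions of the quadratic forms $\langle P_ix,x\rangle$. (These forms suggested the factor $\cos2t$ in the preceding proof.)
\end{proof}

\end{document}
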